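# Difference-in-Differences with Interdependent Treatment Adoption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately treatment effects can be estimated in staggered Difference-in-Differences (DiD) designs when units are not independent draws. We allow for (i) shocks shared through overlapping clusters, (ii) adoption dates that respond in any way to the shocks of other units, and (iii) some units that select on their own shocks. For every such structure and every aggregation of group-time effects, we give finite-sample upper and lower bounds on the minimax error. They match up to constants for calendar-time aggregations, and for all aggregations when shocks are independent or one-way clustered. Otherwise they differ by at most the square root of a logarithm. The rate depends on the aggregation: the overall effect can be estimable at rate $n^{-1/2}$ while no event-study parameter is consistently estimable. When units imitate one another monotonically, the minimax rate is exactly $n^{-1/4}$, even though shocks are independent and parallel trends holds for every unit.

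## 1. Introduction

Callaway and Sant'Anna (2021), henceforth CS, organize staggered DiD around group-time average treatment effects and their aggregations. Identification rests on parallel trends. Inference rests on a second assumption, that the outcomes and adoption date of each unit are an independent draw. In policy applications this assumption is hard to defend. Units share regional and sectoral shocks, and governments watch how other jurisdictions are doing before they act (Berry and Berry, 1990; Besley and Case, 1995). CS remark that the appropriate level of clustering is usually unclear, and leave the question open.

Parallel trends offers no protection here, because it concerns only the relation between a unit's adoption and its *own* outcomes. Suppose that the shocks to outcome changes are independent random signs, and that each unit adopts when the product of all the other units' shocks is positive. Each adoption decision is then independent of the unit's own shock. Yet all adopters have the same shock and all other units have the opposite one, so DiD is inconsistent. The example is artificial, but it raises a basic question. How much information does a DiD design contain once random sampling is dropped?

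This article answers the question for a general class of dependence structures. The researcher states which independent sources of randomness may enter each unit's shocks and which may enter its adoption date. Functional forms, serial correlation and treatment effects are unrestricted. We show that the minimax error for an aggregation with weights $b$ is governed by

$$\|b\|\left(\frac{1}{\sqrt{\nu}}+\frac{\sqrt{\kappa_0}}{n}\right)+\Delta(b)\frac{\sqrt{\kappa}}{n}.$$

Here $\nu$, $\kappa_0$ and $\kappa$ are the values of explicit convex programs, and $\Delta(b)$ measures how differently the aggregation treats cohorts within a calendar period.

The result has three consequences. First, mutual attention is a reason to cluster even when shocks are independent. What matters is the size of the groups whose members all watch one another. The number of units that each one watches can be large at no cost in rate. Second, aggregation affects the rate of convergence. Calendar-time averages have $\Delta(b)=0$ and avoid the last term, whereas event studies do not. Third, the usual DiD estimator can be inconsistent for a parameter that is estimable at rate $n^{-1/2}$. We give an estimator that attains the displayed bound.

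We then study two behavioral restrictions. Under monotone imitation the minimax rate is $n^{-1/4}$. If policymakers perceive others' shocks with independent noise, the rate $n^{-1/2}$ returns for every network and every decision rule.

**Recent Related Literature:** Chen, Sant'Anna and Xie (2025) obtain efficiency bounds for staggered DiD under random sampling. Ghanem, Sant'Anna and Wüthrich (2022) study selection on a unit's own unobservables. Bertrand, Duflo and Mullainathan (2004), Hansen and Lee (2019) and Abadie et al. (2023) study clustering induced by shocks, sampling or assignment. The closest econometric work is Mikusheva, Sølvsten and Jing (2025), who let regressors correlate with the errors of other observations in the same cluster. They develop centering and limit theory for a constant coefficient with many independent clusters. We do not require independent clusters, and we bound the error of all estimators.

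Work on interference concerns the reverse channel, from one unit's treatment to another's outcome. See Sävje, Aronow and Hudgens (2021), and the minimax analyses of Kandiros, Harshaw and Sävje (2026) and Karwa and Airoldi (2026). In those minimax analyses the researcher chooses the assignment mechanism. Here it is unknown.

Our proofs borrow several ideas. The variance inequality uses the decomposition of Hoeffding (1948) and Efron and Stein (1981). Fractional covers appear in Janson's (2004) bounds for dependent sums. Parity strategies on fractional clique covers come from guessing games (Christofides and Markström, 2011). Related variance calculations appear for cross-validation: Nachum, Urbanke and Weinberger (2026) obtain a mean squared error of order $n^{-1/2}$ for the majority rule, and arXiv:2612.41595 and arXiv:2612.42377 give sharp inflation bounds for general learners. Our monotone construction adapts the random monotone functions of Talagrand (1996).

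**Organization of the paper:** Section 2 presents the model and a variance inequality. Section 3 describes the target parameters. Section 4 contains the main theorem, and Section 5 treats imitation. Section 6 concludes. All proofs are in Appendix A.

## 2. Identification

### 2.1 Setup

There are $n\ge2$ units and $\mathcal T\ge 2$ periods. Unit $i$ is treated from period $G_i\in\{2,\dots,\mathcal T,\infty\}$ onward, and $C_i=\mathbf 1\{G_i=\infty\}$. We observe $G_i$ and

$$Y_{it}=\alpha_i+\lambda_t+\epsilon_{it}+\tau_{it}(G_i)\,\mathbf 1\{G_i\le t\}.\tag{2.1}$$

The $\alpha_i$, $\lambda_t$ and $\tau_{it}(g)$ are arbitrary unknown constants, with $\lambda_1=0$. The analysis is conditional on them, so adoption may depend on them in any way. We write $\|Z\|_2=(\mathbb EZ^2)^{1/2}$.

### 2.2 Identifying Assumptions

The researcher specifies sets $A_i,N_i\subseteq\{1,\dots,m\}$, with $A_i\neq\emptyset$.

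**Assumption 1 (Sources of Dependence).** *There are independent random elements $V_1,\dots,V_m$, called sources, such that $(\epsilon_{i1},\dots,\epsilon_{i\mathcal T})$ is a function of $V_{A_i}=(V_j)_{j\in A_i}$ and $G_i$ is a function of $V_{N_i}$.*

**Assumption 2 (Moments).** *For all $i,s,t$, $\mathbb E\epsilon_{it}=0$ and $\operatorname{Var}(\epsilon_{it}-\epsilon_{is})\le\sigma^2$, where $\sigma>0$.*

The functions and the laws of the sources are unknown. Let $\mathcal P$ be the class of all models satisfying (2.1) and Assumptions 1–2.

Let $\mathcal E=\{i:A_i\cap N_i=\emptyset\}$, which we assume is nonempty. For $i\in\mathcal E$, the adoption date is independent of the unit's entire path of shocks, so parallel trends holds exactly. The remaining units form the set $\mathcal L$. They may select on their own shocks without restriction.

**Remark 1.** The set $N_i$ must include indirect channels. If a unit's shock affects a neighbor's adoption, which in turn affects the unit's own adoption, then the unit belongs to $\mathcal L$.

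### 2.3 Measures of Interdependence

A *cluster* is a set of units $J$ whose shocks share a source, that is, $\bigcap_{i\in J}A_i\ne\emptyset$. A *bloc* is either a subset of $\mathcal L$, or a set $J\subseteq\mathcal E$ for which some set of sources $S$, called a witness, satisfies

$$S\subseteq A_i\cup N_i\quad\text{and}\quad S\cap A_i\ne\emptyset\qquad\text{for all }i\in J.\tag{2.2}$$

In words, each member has a shock source that can reach every member through shocks or through adoption. Let $\mathcal K$ and $\mathcal B$ be the families of clusters and blocs. Both contain all singletons and are closed under taking subsets.

For either family $\mathcal F$, an *$\mathcal F$-packing* is a vector $x\in[0,1]^n$ with $\sum_{i\in J}x_i\le1$ for all $J\in\mathcal F$. Define

$$\nu=\max_{\mathcal B\text{-packings}}\sum_{i\in\mathcal E}x_i,\qquad \kappa=\min_{\mathcal B\text{-packings}}\sum_{i=1}^n\frac1{x_i},\qquad \kappa_0=\min_{\mathcal K\text{-packings}}\sum_{i=1}^n\frac1{x_i}.$$

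Let $\kappa^-$ be the largest value of $\sum_k|J_k|^2$ over partitions of the units into blocs $J_k$. Let $\omega$ and $\omega_0$ be the sizes of the largest bloc and the largest cluster. Lemma A.1 shows that

$$\omega^2\le\kappa^-\le\kappa\le\min\{n\omega,\,(1+\log\omega)\kappa^-\},\qquad \omega_0^2\le\kappa_0\le\min\{n\omega_0,\,2\kappa\},\qquad \frac1\nu\le\frac{2\kappa}{n^2}.\tag{2.3}$$

Two examples illustrate these quantities.

- **One-way clustering.** Each $A_i$ is a single source and $N_i=\emptyset$. Then $\nu$ is the number of maximal clusters, and $\kappa=\kappa_0$ is the sum of their squared sizes.
- **Policy diffusion.** Here $A_i=\{i\}$, and $N_i\not\ni i$ lists the units that $i$ watches. Then $\kappa_0=n$. The blocs are the cliques of the graph that joins two units when each watches the other, and $\nu$ is the fractional clique cover number of that graph.

**Theorem 1.** *Let $\xi_i$ be a mean-zero, square-integrable function of $V_{A_i}$, and let $w_i$ be a bounded function of $V_{N_i}$. For every $\mathcal B$-packing $x$, with the convention $0/0=0$,*

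$$\mathbb E\Big(\sum_{i\in\mathcal E}w_i\xi_i\Big)^2\le\sum_{i\in\mathcal E}\frac{\mathbb E[w_i^2\xi_i^2]}{x_i}.\tag{2.4}$$

*If in addition $|w_i|\le1$ and $\|\xi_i\|_2\le\sigma$, then*

$$\Big\|\sum_{i=1}^nw_i\xi_i\Big\|_2\le\sigma\sqrt{2\kappa},\qquad\Big\|\sum_{i=1}^n\xi_i\Big\|_2\le\sigma\sqrt{\kappa_0}.\tag{2.5}$$

Taking $x_i=1/\omega$ in (2.4) shows that the independent-sampling formula understates the variance by a factor of at most $\omega$. In the diffusion example with a planar graph, as when states watch only the states they border, $\omega\le4$. The standard deviation is then understated by a factor of at most two.

## 3. Summarizing Group-Time Average Treatment Effects

Without random sampling, the natural targets are the effects on the units that actually adopted. Let $p_g$ be the sample share of cohort $g$, and let $ATT(g,t)$ be the average of $\tau_{it}(g)$ in that cohort. For fixed weights $b(g,t)$, $2\le g\le t\le\mathcal T$, not all zero, define

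$$\theta(b)=\frac1n\sum_{i=1}^n\sum_{t\ge G_i}b(G_i,t)\,\tau_{it}(G_i)=\sum_{g\le t}b(g,t)\,p_g\,ATT(g,t).$$

Two features of the weights matter:

$$\|b\|=\max_{g\le t}|b(g,t)|,\qquad\Delta(b)=\max_{t}\max_{g,g'\le t}|b(g,t)-b(g',t)|.$$

We call $b$ a *calendar-time aggregation* if $\Delta(b)=0$. Each CS parameter in Table 1 equals $\theta(b)$ divided by an observed quantity, so it suffices to study $\theta(b)$.

**Table 1: Weights for Aggregated Parameters ($\mathcal T\ge3$)**

| Parameter | $b(g,t)$ | Divisor | $\Delta(b)$ |
|---|---|---|---|
| $ATT(\tilde g,\tilde t)$, $\tilde t\ge3$ | $\mathbf 1\{g=\tilde g,t=\tilde t\}$ | $p_{\tilde g}$ | $1$ |
| Event study $\theta_{es}(e)$ | $\mathbf 1\{t-g=e\}$ | $\sum_{g\le\mathcal T-e}p_g$ | $1$ |
| Cohort-averaged effect $\theta^O_{sel}$ | $1/(\mathcal T-g+1)$ | $\sum_{g\le\mathcal T}p_g$ | $1-1/(\mathcal T-1)$ |
| Calendar-time effect $\theta_c(\tilde t)$ | $\mathbf 1\{t=\tilde t\}$ | $\sum_{g\le\tilde t}p_g$ | $0$ |
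| Overall effect $\theta^O_W$ | $1$ | $\sum_{g\le\mathcal T}(\mathcal T-g+1)p_g$ | $0$ |

## 4. Estimation and Inference

Let $x^*$ be a $\mathcal B$-packing that attains $\nu$ and vanishes on $\mathcal L$. We propose

$$\widehat\lambda_t=\frac{\sum_ix_i^*C_i(Y_{it}-Y_{i1})}{\sum_ix_i^*C_i},\qquad\widehat\theta(b)=\frac1n\sum_{i=1}^n\sum_{t=2}^{\mathcal T}b(G_i\wedge t,t)\big(Y_{it}-Y_{i1}-\widehat\lambda_t\big).\tag{4.1}$$

The first step gives each bloc a total weight of at most one. The second step includes the residuals of *untreated* units. When $\Delta(b)=0$, all units receive the same weight in a given period, so selection cannot affect the sum of their shocks.

Some comparison units are needed. We therefore measure errors on the observable overlap event

$$\Omega_\varepsilon=\Big\{\sum_ix_i^*C_i\ge\varepsilon\sum_ix_i^*\Big\}.$$

### 4.1 Minimax Theory for Summary Parameters

Define

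$$r(b)=\|b\|\left(\frac1{\sqrt\nu}+\frac{\sqrt{\kappa_0}}n\right)+\Delta(b)\frac{\sqrt\kappa}n,$$

and define $r^-(b)$ in the same way with $\kappa^-$ in place of $\kappa$.

**Theorem 2.** *There is an absolute constant $c>0$ such that the following hold for every structure $(A_i,N_i)_{i\le n}$, every $b$ and every $\varepsilon\in(0,1/20]$.*

*(i) For every $P\in\mathcal P$,*

$$\big\|(\widehat\theta(b)-\theta(b))\mathbf 1_{\Omega_\varepsilon}\big\|_2\le\varepsilon^{-1}\mathcal T\sigma\,r(b).$$

*(ii) For every estimator $\widetilde\theta$,*

$$\sup_{P\in\mathcal P}P\big(\Omega_\varepsilon,\ |\widetilde\theta-\theta(b)|\ge c\,\sigma\,r^-(b)\big)\ge c.$$

*(iii) If each $A_i$ is a single source, then (ii) holds with $r(b)$ in place of $r^-(b)$.*

For fixed $\mathcal T$ and $\varepsilon$, the minimax error is therefore of order $\sigma r(b)$ in two cases. The first is a calendar-time aggregation under any structure. The second is any aggregation when shocks are independent or one-way clustered, with the sets $N_i$ arbitrary. In the remaining case, (2.3) limits the gap between the bounds to a factor $\sqrt{1+\log\omega}$. The lower bounds cover all estimators, including those that use not-yet-treated units.

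The conditions for consistency have no gap.

**Corollary 1.** *Fix $\mathcal T$, $\sigma$, $\varepsilon\in(0,1/20]$ and $b$, and consider any sequence of structures. An estimator with $\sup_{P\in\mathcal P}P(\Omega_\varepsilon,|\widetilde\theta-\theta(b)|>a)\to0$ for all $a>0$ exists if and only if*

- *$\omega/n\to0$, when $\Delta(b)>0$;*
- *$\nu\to\infty$ and $\omega_0/n\to0$, when $\Delta(b)=0$.*

To see the contrast, let shocks be independent. Suppose that half of the units all watch one another and that the rest watch no one. Then $\nu=n/2+1$, $\kappa_0=n$ and $\omega=n/2$. Calendar-time aggregations are estimable at rate $n^{-1/2}$, but no event-study parameter is consistently estimable when $\mathcal T\ge3$.

The usual estimator does not attain the faster rate. Take $\mathcal T=2$, give the first half of the units the rule in Lemma A.3 with $Z=\pm\sigma$, and split the second half evenly between treatment and control. The mean shock is then $Z/2+o_p(1)$ among treated units and $-Z/2+o_p(1)$ among comparison units. The absolute error of the usual DiD estimator tends to $\sigma$.

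**Remark 2.** On the event that $p_g$ and $p_\infty$ are at least $\varepsilon$, (2.5) bounds the $L^2$ error of the unconditional CS estimator of $ATT(g,t)$, with never-treated comparisons, by $2\sigma\sqrt{2\kappa}/(\varepsilon n)$. By (2.3), this has the order of $\sigma r(b)$ whenever $\Delta(b)>0$. The rate improvement from (4.1) is thus specific to calendar-time aggregations.

**Remark 3.** Suppose that time effects vary with a discrete covariate. One can then compute $\widehat\lambda_t$ separately in each cell $z$. Given overlap in every cell, the proof of part (i) applies with $\nu^{-1/2}$ replaced by $\sum_z(n_z/n)\nu_z^{-1/2}$, where $n_z$ and $\nu_z$ are computed within the cell.

### 4.2 Simultaneous Confidence Bands

**Corollary 2.** *(i) Fix weights $b_1,\dots,b_Q$ and $\varepsilon\in(0,1/20]$. Report $\widehat\theta(b_q)\pm\varepsilon^{-1}\mathcal T\sigma\,r(b_q)\sqrt{Q/\alpha}$ on $\Omega_\varepsilon$, and the real line otherwise. Under every $P\in\mathcal P$, these intervals cover simultaneously with probability at least $1-\alpha$.*

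*(ii) If an interval $CI$ covers $\theta(b)$ with probability at least $1-\alpha$ under every $P\in\mathcal P$, then*

$$\sup_P P\left(\operatorname{length}(CI)\ge\frac{\sigma\Delta(b)\sqrt{\kappa^-}}{40\,n}\right)\ge0.16-2\alpha,$$

*where the supremum is over the members of $\mathcal P$ with nonrandom adoption dates.*

By part (ii), no data-driven standard error can remove the last term of the rate. An interval that is valid under interdependent adoption must sometimes be that long even when adoption is strictly exogenous.

## 5. The Case of Policy Imitation

The least favorable rules in Theorem 2 involve intricate coordination. We now ask what happens under more plausible behavior. In this section $A_i=\{i\}$ and $i\notin N_i$, so shocks are independent and parallel trends holds for every unit. We use $x_i^*=1$ in (4.1) and in $\Omega_\varepsilon$. The researcher therefore need not know who watches whom.

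**Assumption 3 (Monotone Imitation).** *There are real signals $R_j$, each a function of $V_j$. The date $G_i$ is a function of at most $d$ signals $R_j$ with $j\ne i$. It is monotone in each of them, in a direction that does not depend on the other signals.*

**Assumption 4 (Noisy Perception).** *The date $G_i$ is any function of signals $R_{ij}$, $j\ne i$. Each $R_{ij}$ is a function of $V_j$ and of its own additional independent source. For some $\rho<1$ and all square-integrable $f$, $\operatorname{Var}\big(\mathbb E[f(R_{ij})\mid V_j]\big)\le\rho^2\operatorname{Var}f(R_{ij})$.*

Assumption 3 covers, for example, adopting earlier when a weighted average of other states' outcomes is low.

**Theorem 3.** *(i) Let $D=1+\sqrt{d/12}$ under Assumption 3, and let $D=1/(1-\rho^2)$ under Assumption 4. In either case, for every $\varepsilon\in(0,1]$,*

$$\big\|(\widehat\theta(b)-\theta(b))\mathbf 1_{\Omega_\varepsilon}\big\|_2\le3\varepsilon^{-1}\mathcal T^2\sigma\|b\|\sqrt{D/n}.$$

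*(ii) There are absolute constants $c,\varepsilon,n_0>0$ such that, for all $n\ge n_0$, every $b$ and every estimator $\widetilde\theta$,*

$$\sup_PP\big(\Omega_\varepsilon,\ |\widetilde\theta-\theta(b)|\ge c\,\sigma\|b\|\,n^{-1/4}\big)\ge c,$$

*where the supremum is over models satisfying Assumptions 1–3 with $d=n-1$.*

With unrestricted attention, monotone imitation thus has minimax rate $n^{-1/4}$ for every aggregation. A panel of $n$ units may be worth only $\sqrt n$ independent observations. Errors of this size occur with probability bounded away from zero, so the result is not driven by a rare event.

## 6. Conclusion

We have characterized the accuracy attainable in staggered DiD designs with shared shocks, interdependent adoption and partial self-selection. Calendar-time aggregations depend on the amount of separate comparison information and on the clustering of shocks. Aggregations that distinguish cohorts within a period also depend on the size of the blocs. The choice of summary parameter can therefore decide whether consistent estimation is possible.

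The results have limits. They determine rates and not sharp constants, and the bands in Corollary 2 are conservative and require a bound on $\sigma$. A factor $\sqrt{1+\log\omega}$ remains open when $\Delta(b)>0$ and shocks have several sources. We have not treated continuous covariates.

## Appendix A: Proofs of Main Results

We begin with four auxiliary lemmas. For a set of units $I$, let $\kappa(I)$, $\kappa_0(I)$ and $\kappa^-(I)$ be the quantities of Section 2.3 computed on $I$.

**Lemma A.1.** *The inequalities (2.3) hold. Moreover, for each $k\in\{\kappa,\kappa_0,\kappa^-\}$ there is a set $I$ with $k(I)\ge k/4$ and $\sum_{i\notin I}x_i^*\ge\nu/4$.*

**Proof of Lemma A.1:** If $\sum_{i\in J}x_i\le1$, then $\sum_{i\in J}1/x_i\ge|J|^2$. Hence $\omega^2\le\kappa^-\le\kappa$ and $\omega_0^2\le\kappa_0$. Constant packings give $\kappa\le n\omega$ and $\kappa_0\le n\omega_0$.

Every cluster $J$ is the union of the blocs $J\cap\mathcal E$ and $J\cap\mathcal L$. Halving a $\mathcal B$-packing therefore gives a $\mathcal K$-packing, so $\kappa_0\le2\kappa$. For a packing $x$ attaining $\kappa$, Cauchy–Schwarz and $\nu\ge1$ give $n^2\le\kappa\sum_ix_i\le\kappa(\nu+1)\le2\kappa\nu$.

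For the logarithmic bound we use the greedy argument of Lovász (1975). Repeatedly remove a largest bloc among the remaining units, and let $n_i$ be the size of the bloc removed with unit $i$. List the members of any bloc $J$ in reverse order of removal. When the $j$th member is removed, at least $j$ members of $J$ remain, so its $n_i$ is at least $j$. Thus $\sum_{i\in J}1/n_i\le1+\log\omega$, and $x_i=1/(n_i(1+\log\omega))$ is a packing. Since $\sum_in_i\le\kappa^-$, (2.3) follows.

Each $\sqrt{k(\cdot)}$ is subadditive on disjoint sets. For $\kappa^-$ this is Minkowski's inequality. For $\kappa$ and $\kappa_0$, combine optimal packings on the two sets with weights proportional to the two square roots.

If some $x_i^*>\nu/2$, let $I$ contain all other units. Then $\sqrt k\le\sqrt{k(I)}+1\le2\sqrt{k(I)}$. Otherwise, collect units one at a time until their $x^*$-weight first reaches $\nu/4$. This set and its complement both have weight at least $\nu/4$. By subadditivity, one of them can serve as $I$. $\square$

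For the lower bounds, fix a period $t\ge2$. A *scenario* is a random triple $(\lambda,\xi,G)$, with $G_i\in\{2,\dots,t\}\cup\{\infty\}$, whose law is a mixture of laws with the following properties: $\lambda$ is constant, $\xi_i$ is a mean-zero function of $V_{A_i}$ with $\|\xi_i\|_2\le\sigma$, and $G_i$ is a function of $V_{N_i}$. Its *visible part* and its *hidden sum* are

$$O=\big(G,(\lambda+\xi_i)_{i:G_i=\infty}\big),\qquad\Lambda=\frac1n\sum_{i:G_i\le t}b(G_i,t)(\lambda+\xi_i).$$

**Lemma A.2.** *Suppose that two scenarios can be coupled so that the event $\{O=O'\}\cap\Omega_\varepsilon\cap\{|\Lambda-\Lambda'|\ge2\ell\}$ has probability at least $p$. Then every estimator satisfies $\sup_PP(\Omega_\varepsilon,|\widetilde\theta-\theta(b)|\ge\ell)\ge p/2$, the supremum being over models that use the adoption rules of the two scenarios. Also, every interval with coverage $1-\alpha$ on $\mathcal P$ satisfies $\sup_PP(\operatorname{length}\ge2\ell)\ge p-2\alpha$, the supremum being over models that use the rules of the second scenario.*

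**Proof of Lemma A.2:** Given a scenario, set

$$\lambda_s=\lambda\mathbf 1\{s=t\},\qquad\epsilon_{is}=-\xi_i\mathbf 1\{s\ne t\},\qquad\tau_{is}(g)=\tau_i\mathbf 1\{s=t\}.$$

Draw all $\alpha_i$ and $\tau_i$ independently from $N(0,M^2)$, independently of the scenario. The result is a mixture of members of $\mathcal P$. The data are equivalent to $O$, the values $\alpha_i-\xi_i$, and the values $\tau_i+\lambda+\xi_i$ of the treated units. Furthermore,

$$\theta(b)=\frac1n\sum_{i:G_i\le t}b(G_i,t)(Y_{it}-Y_{i1})-\Lambda.$$

Condition on the values of both scenarios, with $O=O'$. The remaining coordinates of the two datasets are Gaussian with covariance $M^2I$ and means that do not depend on $M$. They can be coupled to agree with probability tending to one as $M\to\infty$. So with probability at least $p-o(1)$, the datasets agree, $\Omega_\varepsilon$ holds, and the targets differ by at least $2\ell$. On this event the estimator misses one target by at least $\ell$, and an interval covering both targets has length at least $2\ell$. Let $M\to\infty$. $\square$

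**Lemma A.3.** *Let $J_1,\dots,J_K$ be disjoint blocs, and fix a symmetric law on $[-\sigma,\sigma]$. There are variables $\xi_i$, signs $w_i$, and independent draws $Z_1,\dots,Z_K$ from that law such that:*

1. *given some mixing variables, $\xi_i$ is a mean-zero function of $V_{A_i}$ and $w_i$ is a function of $V_{N_i}$;*
2. *the $w_i$ are independent uniform signs, independent of $(Z_k)$;*
3. *$w_i\xi_i=Z_k$ for all $i\in J_k$.*

**Proof of Lemma A.3:** The mixing variables are independent draws $Z_k^0$ from the given law and independent uniform signs $u_i$. Suppose $J_k\subseteq\mathcal E$ has witness $S_k$. For each $j\in S_k$, include a new independent uniform sign $s_{jk}$ as a coordinate of $V_j$. For $i\in J_k$ put

$$\xi_i=u_iZ_k^0\prod_{j\in S_k\cap A_i}s_{jk},\qquad w_i=u_i\prod_{j\in S_k\setminus A_i}s_{jk},\qquad Z_k=Z_k^0\prod_{j\in S_k}s_{jk}.$$

Property 1 follows from (2.2), and property 3 is immediate. The $Z_k$ have the required law by symmetry. Property 2 holds because the $u_i$ are independent of everything else.

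If $J_k\subseteq\mathcal L$, let $w_i$ be a new uniform sign included in a source from $A_i\cap N_i$. Put $Z_k=Z_k^0$ and $\xi_i=w_iZ_k$. $\square$

**Lemma A.4.** *Let $I$ be nonempty, and let $(\mathcal F,k)$ be $(\mathcal B,\kappa(I))$ or $(\mathcal K,\kappa_0(I))$. Let $Z_J$ be independent standard normals indexed by the nonempty $J\in\mathcal F$ with $J\subseteq I$. There are constants $a_{iJ}$ with $\sum_{J\ni i}a_{iJ}^2=1$ such that the signs $\eta_i=\operatorname{sign}\big(\sum_{J\ni i}a_{iJ}Z_J\big)$ satisfy*

$$P\Big(\Big|\sum_{i\in I}\eta_i\Big|\ge\sqrt k/2\Big)\ge1/120.$$

**Proof of Lemma A.4:** Let $x$ attain $k$. The Kuhn–Tucker conditions give multipliers $y_J\ge0$ such that $x_i^{-2}=\sum_{J\ni i}y_J$, and $\sum_{i\in J}x_i=1$ whenever $y_J>0$. Consequently,

$$\sum_Jy_J=\sum_{i\in I}x_i\sum_{J\ni i}y_J=k.$$

Set $a_{iJ}=x_i\sqrt{y_J}$. The variables inside the signs are standard normal, with correlations $\varrho_{ij}\ge0$. For $U=\sum_i\eta_i$,

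$$\mathbb EU^2=\sum_{i,j}\frac2\pi\arcsin\varrho_{ij}\le\sum_{i,j}\varrho_{ij}=\sum_Jy_J\Big(\sum_{i\in J}x_i\Big)^2=k.$$

The standard normal variable $\Gamma=\sum_J\sqrt{y_J/k}\,Z_J$ satisfies $\mathbb E[\eta_i\Gamma]=\sqrt{2/\pi}/(x_i\sqrt k)$. Hence $\mathbb E[U\Gamma]=\sqrt{2k/\pi}$. With $p=P(|U|\ge\sqrt k/2)$, Hölder's inequality gives

$$\sqrt{2k/\pi}\le\tfrac12\sqrt k\,\mathbb E|\Gamma|+\sqrt k\,(3p)^{1/4}.$$

Since $\mathbb E|\Gamma|=\sqrt{2/\pi}$, we obtain $p\ge1/(12\pi^2)>1/120$. $\square$

**Proof of Theorem 1:** Every square-integrable function $\psi$ of independent sources has a Hoeffding decomposition $\psi=\sum_S\psi_S$. The components lie in mutually orthogonal subspaces indexed by sets of sources, and $\mathbb E[\psi\mid V_F]=\sum_{S\subseteq F}\psi_S$.

Apply this to $\psi_i=w_i\xi_i$ with $i\in\mathcal E$. The component $\psi_{i,S}$ vanishes unless $S\subseteq A_i\cup N_i$. Because $w_i$ does not depend on $V_{A_i}$, we have $\mathbb E[\psi_i\mid V_{A_i^c}]=0$. So $\psi_{i,S}$ also vanishes unless $S\cap A_i\ne\emptyset$. For each $S$, the set $\{i:\psi_{i,S}\ne0\}$ is therefore a bloc. By Cauchy–Schwarz,

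$$\mathbb E\Big(\sum_i\psi_i\Big)^2=\sum_S\mathbb E\Big(\sum_i\psi_{i,S}\Big)^2\le\sum_S\sum_i\frac{\mathbb E\psi_{i,S}^2}{x_i}=\sum_i\frac{\mathbb E\psi_i^2}{x_i}.$$

This proves (2.4). Since $\kappa=\kappa(\mathcal E)+|\mathcal L|^2$, the triangle inequality gives

$$\Big\|\sum_{i=1}^nw_i\xi_i\Big\|_2\le\sigma\big(\sqrt{\kappa(\mathcal E)}+|\mathcal L|\big)\le\sigma\sqrt{2\kappa}.$$

Finally, $\xi_{i,S}\ne0$ requires $\emptyset\ne S\subseteq A_i$. Thus $\{i:\xi_{i,S}\ne0\}$ is a cluster, and the same argument with a $\mathcal K$-packing gives the last inequality. $\square$

**Proof of Theorem 2:**

**Part 1: The upper bound.** Put $\xi_{it}=\epsilon_{it}-\epsilon_{i1}$ and $\bar b_t=n^{-1}\sum_ib(G_i\wedge t,t)$. Then $\widehat\theta(b)-\theta(b)$ is the sum over $t$ of

$$\frac{b(t,t)}n\sum_i\xi_{it}+\frac1n\sum_i\big[b(G_i\wedge t,t)-b(t,t)\big]\xi_{it}-\bar b_t\frac{\sum_ix_i^*C_i\xi_{it}}{\sum_ix_i^*C_i}.\tag{A.1}$$

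By (2.5), the first two terms have norms at most $\sigma\|b\|\sqrt{\kappa_0}/n$ and $\sigma\Delta(b)\sqrt{2\kappa}/n$. By (2.4) with $w_i=x_i^*C_i$, the last numerator has norm at most $\sigma\sqrt\nu$. On $\Omega_\varepsilon$ its denominator is at least $\varepsilon\nu$, and $|\bar b_t|\le\|b\|$. Summing over $t$ proves (i).

For (ii) and (iii), it suffices to obtain a lower bound for each of the three terms of the rate separately. In Parts 2 and 3, choose $(g,t)$ with $|b(g,t)|=\|b\|$.

**Part 2: The term $\nu^{-1/2}$.** By linear programming duality, there are weights $y_J\ge0$ on the blocs inside $\mathcal E$ such that $\sum_Jy_J=\nu$ and $\sum_{J\ni i}y_J\ge1$ for each $i\in\mathcal E$. As part of the mixture, select each bloc independently with probability $1-e^{-y_J}$. Shrink the selected blocs to make them disjoint without changing their union. Their number $K$ satisfies $\mathbb EK\le\nu$, and each $i\in\mathcal E$ is covered with probability at least $1-e^{-1}$.

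Apply Lemma A.3 with the density $f(z)=\sigma^{-1}\cos^2(\pi z/(2\sigma))$ on $[-\sigma,\sigma]$. Set $G_i=\infty$ if $i$ is covered and $w_i=1$, and set $G_i=g$ otherwise. Uncovered units have $\xi_i=0$. The first scenario has $\lambda=0$. The second is constructed in the same way, with $\lambda'=h=\sigma/(100\sqrt\nu)$.

Couple the scenarios by using the same blocs and the same signs $w_i$. We have

$$\int\Big(\sqrt{f(z)}-\sqrt{f(z-h)}\Big)^2dz\le h^2\int\big((\sqrt f)'\big)^2=\frac{\pi^2h^2}{4\sigma^2}.$$

This squared Hellinger distance is subadditive over products, and its square root bounds total variation. Given the blocs, and independently of the signs, we can therefore arrange that $Z_k=Z_k'+h$ for all $k$, except with probability at most $\sqrt K\pi h/(2\sigma)$. Unconditionally the failure probability is at most $\pi/200$.

When the coupling succeeds, $O=O'$. For a treated unit, $\lambda'+\xi_i'-\xi_i$ equals $2h$ if the unit is covered and $h$ if it is not. Hence $|\Lambda-\Lambda'|\ge\|b\|hW$, where $W$ is the share of treated units.

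Let $X=\nu^{-1}\sum_ix_i^*C_i$. For $i\in\mathcal E$ and $j\ne i$, we have $P(C_i=1,C_j=0)\ge(1-e^{-1})/4$. Since $n\ge2$,

$$\mathbb E[XW]\ge(1-e^{-1})/8>0.079.$$

As $X,W\in[0,1]$, both are at least $1/20$ with probability at least $0.029$. Lemma A.2 now applies with $2\ell=\|b\|h/20$ and $p=0.029-\pi/200>0.01$.

**Part 3: The term $\sqrt{\kappa_0}/n$.** Parts 3–5 share one device. Take $I$ from Lemma A.1 for the relevant quantity. Set $\lambda=0$, and set $G_i=\infty$ and $\xi_i=0$ outside $I$. All units in $I$ will be treated by period $t$, and $\Omega_\varepsilon$ always holds. In the second scenario, let $\lambda'=0$ and $\xi'=0$, and let $G'=G$ be a mixing variable. Its adoption rules are then constant. We have $O=O'$ and $\Lambda'=0$, so by Lemma A.2 it remains to make $|\Lambda|$ large.

Apply Lemma A.4 to clusters, including each $Z_J$ as a coordinate of a source common to $J$. For $i\in I$, set $\xi_i=\sigma\eta_i$ and $G_i=g$. Each $\xi_i$ is a mean-zero function of $V_{A_i}$. With probability at least $1/120$,

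$$|\Lambda|\ge\sigma\|b\|\sqrt{\kappa_0}/(4n).$$

**Part 4: The term $\sqrt{\kappa^-}/n$.** Choose $g,g'\le t$ attaining $\Delta(b)$. Given signs $w_i$ for $i\in I$, assign the units with one sign to cohort $g$ and the others to cohort $g'$. A fair mixing coin decides which sign goes to which cohort. Then

$$n\Lambda=\frac{b(g,t)+b(g',t)}2\sum_{i\in I}\xi_i\ \pm\ \frac{\Delta(b)}2\sum_{i\in I}w_i\xi_i.$$

For at least one of the two outcomes of the coin,

$$|\Lambda|\ge\frac{\Delta(b)}{2n}\Big|\sum_{i\in I}w_i\xi_i\Big|.\tag{A.2}$$

Apply Lemma A.3 with $Z_k=\pm\sigma$ to a partition attaining $\kappa^-(I)$. Then $\sum_iw_i\xi_i=\sum_k|J_k|Z_k$. This sum has second moment $\sigma^2\kappa^-(I)$, and its fourth moment is at most three times the square of its second. By the Paley–Zygmund inequality, its absolute value is at least $\sigma\sqrt{\kappa^-(I)}/10$ with probability at least $0.99^2/3$. Therefore

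$$P\Big(|\Lambda|\ge\sigma\Delta(b)\sqrt{\kappa^-}/(40n)\Big)\ge0.16.\tag{A.3}$$

This completes the proof of (ii).

**Part 5: The term $\sqrt\kappa/n$ when $A_i=\{a(i)\}$.** Let each source be a uniform sign $s_j$. For each bloc $J\subseteq I$, let $S_J$ be a witness if $J\subseteq\mathcal E$, and let $S_J=\emptyset$ if $J\subseteq\mathcal L$. Take independent standard normal mixing variables $Z_J^0$, and put

$$Z_J=Z_J^0\prod_{j\in S_J}s_j.$$

The $Z_J$ are again independent standard normals. Form $\eta_i$ as in Lemma A.4, and set $\xi_i=\sigma s_{a(i)}$ and $w_i=s_{a(i)}\eta_i$.

We check that $w_i$ is a function of $V_{N_i}$ given the mixing variables. If $i\in\mathcal E$, the factor $s_{a(i)}$ occurs in every $Z_J$ with $J\ni i$, so it cancels from $w_i$. The remaining factors have indices in $N_i$ by (2.2). If $i\in\mathcal L$, then $\eta_i$ depends only on the mixing variables, and $a(i)\in N_i$.

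Since $\sum_iw_i\xi_i=\sigma\sum_i\eta_i$, Lemma A.4 and (A.2) give $|\Lambda|\ge\sigma\Delta(b)\sqrt\kappa/(8n)$ with probability at least $1/240$. This proves (iii). $\square$

**Proof of Corollaries 1 and 2:** By (2.3), each condition in Corollary 1 is equivalent both to $r(b)\to0$ and to $r^-(b)\to0$. Theorem 2 then gives the result. Corollary 2(i) follows from Theorem 2(i), Chebyshev's inequality and a union bound. Corollary 2(ii) follows from (A.3) and the last statement of Lemma A.2. $\square$

**Proof of Theorem 3:**

**Part 1: The upper bound.** Let $w_i$ be $\mathbf 1\{G_i\le g\}$ or its complement, and let $\xi_i=\xi_{it}$. Write $\bar w_i=\mathbb E[w_i\mid V_1,\dots,V_n]$, which does not depend on $V_i$. Under either assumption the $w_i$ are independent given $V_1,\dots,V_n$. Let $\operatorname{Var}_j$ and $\operatorname{Cov}_j$ denote integration over $V_j$ alone. For $i\ne j$, conditioning on the other sources gives

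$$\mathbb E[w_i\xi_iw_j\xi_j]=\mathbb E\big[\operatorname{Cov}_j(\bar w_i,\xi_j)\operatorname{Cov}_i(\bar w_j,\xi_i)\big]\le\frac{\sigma^2}2\mathbb E\big[\operatorname{Var}_j\bar w_i+\operatorname{Var}_i\bar w_j\big].$$

With $I_i=\sum_j\mathbb E\operatorname{Var}_j\bar w_i$, it follows that

$$\mathbb E\Big(\sum_iw_i\xi_i\Big)^2\le\sigma^2\Big(n+\sum_iI_i\Big).$$

Under Assumption 3 we use the standard bound on the influences of a monotone function. Represent the signals as nondecreasing functions of independent uniform variables $U_j$. Given the other coordinates, $w_i$ is the indicator of a half-line in $U_j$. Hence $\operatorname{Var}_jw_i=2e_j\operatorname{Cov}_j(w_i,U_j)$ for a fixed sign $e_j$. Summing over the at most $d$ relevant signals,

$$I_i=2\operatorname{Cov}\Big(w_i,\sum_je_jU_j\Big)\le\sqrt{d/12}.$$

Under Assumption 4, decompose $w_i$ in the independent signals $(R_{ij})_{j}$. Conditional expectation given the $V_j$ acts coordinatewise, with norm at most $\rho$ on mean-zero functions. Thus $\|\bar w_{i,S}\|_2\le\rho^{|S|}\|w_{i,S}\|_2$, and

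$$I_i=\sum_S|S|\,\|\bar w_{i,S}\|_2^2\le\max_{k\ge1}k\rho^{2k}\le\frac{\rho^2}{1-\rho^2}.$$

In both cases $\|\sum_iw_i\xi_i\|_2\le\sigma\sqrt{Dn}$. Apply this to (A.1), using

$$b(G_i\wedge t,t)-b(t,t)=\sum_{g=2}^{t-1}\big[b(g,t)-b(g+1,t)\big]\mathbf 1\{G_i\le g\}.$$

Each period contributes at most $(2\mathcal T+\varepsilon^{-1})\sigma\|b\|\sqrt{D/n}$, which proves (i).

**Part 2: A monotone rule with a large imbalance.** Let $s_1,\dots,s_n$ be independent uniform signs, and let $q=\lfloor\sqrt n\rfloor$. As mixing variables, give every $q$-element set of units an independent Poisson number of marks, with mean

$$\beta=\sqrt n\Big/\binom{\lfloor n/2\rfloor}{q}.$$

Let $w_i=1$ if $i$ belongs to a marked set whose other members all have positive sign, and let $w_i=0$ otherwise. Given the marks, $w_i$ is monotone in the signs and does not depend on $s_i$.

Let $H$ be the number of positive signs. With probability at least $3/4$, $|H-n/2|\le\sqrt n$. Condition on any such sign vector; the estimates below are uniform over them. The number $M$ of marks on all-positive sets is Poisson with mean $\mu=\beta\binom Hq$. The ratio $\binom Hq/\binom{\lfloor n/2\rfloor}q$ is a product of $q$ factors of size $1+O(n^{-1/2})$, so $\mu\asymp\sqrt n$.

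Let $W^+$ be the number of positive units with $w_i=1$. Given $M$, it is the size of a union of $M$ independent uniform $q$-subsets of the $H$ positive units. The covering indicators are pairwise nonpositively correlated, so

$$\mathbb E[W^+\mid M]=H\big(1-(1-q/H)^M\big),\qquad\operatorname{Var}(W^+\mid M)\le H.$$

The conditional mean increases in $M$, with increments $q(1-q/H)^M\asymp\sqrt n$ for $M\le2\mu$. Each of the events $\{M\le\mu-\sqrt\mu\}$ and $\{M\ge\mu+\sqrt\mu\}$ has limiting probability above $0.158$. The conditional means on these events are separated by at least a constant times $n^{3/4}$, while the conditional standard deviations are at most $\sqrt n$. So there is $c_1>0$ such that, for large $n$ and every real $z$,

$$P\big(|W^+-z|\ge c_1n^{3/4}\big)\ge1/7.$$

The decision of a negative unit depends only on sets in which it is the sole negative member. These decisions are therefore independent of one another and of $W^+$. Each equals zero with probability $\exp(-\mu q/(H-q+1))\ge2c_2$, for some $c_2>0$. If $W^-$ counts the negative units with $w_i=1$, then

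$$\sum_i(1-w_i)s_i=2H-n+W^--W^+.$$

Apply the preceding bound with $z=2H-n+W^-$. Unconditionally, for large $n$, the event

$$F=\Big\{\sum_i(1-w_i)\ge c_2n/2,\quad\Big|\sum_i(1-w_i)s_i\Big|\ge c_1n^{3/4}\Big\}$$

has probability at least $1/10$.

**Part 3: The imbalance cannot be told apart from a time effect.** Let $\widehat P$ be the empirical distribution of the exchangeable pairs $(w_i,s_i)$. Let $\bar s$ be the mean of $s$ given $w=0$ under $\widehat P$, with $\bar s=0$ if this is undefined. The event $F$ is determined by $\widehat P$, and $|\bar s|\ge c_1n^{-1/4}$ on $F$.

We use Theorem 4 of Diaconis and Freedman (1980). For an urn with $n$ balls of at most $a$ colors, the laws of $k$ draws with and without replacement are within $2ak/n$ in $L^1$ distance. Take $a=4$ and $k=\lfloor n/200\rfloor$. Given $\widehat P$, the first $k$ pairs can then be coupled with independent draws $(w_i',s_i')$ from $\widehat P$ so that they all agree with probability at least $24/25$.

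Choose $(g,t)$ with $|b(g,t)|=\|b\|$. In the first scenario, $\lambda=0$ and $\xi_i=\sigma s_i$. Set $G_i=\infty$ if $i\le k$ and $w_i=0$, and set $G_i=g$ otherwise.

In the second scenario, the mixing variables are $\widehat P$ and $(w_i')$. Set $\lambda'=\sigma\bar s$. If $i\le k$ and $w_i'=0$, set $G_i'=\infty$ and $\xi_i'=\sigma(s_i'-\bar s)$. Otherwise set $G_i'=g$ and $\xi_i'=0$. Given the mixing variables, adoption is constant and the shocks are independent, with mean zero and variance at most $\sigma^2$. Both scenarios thus satisfy Assumption 3.

When the coupling succeeds, $O=O'$, and hence

$$\Lambda'-\Lambda=b(g,t)\Big(\sigma\bar s+\frac1n\sum_{i=1}^n(\xi_i'-\xi_i)\Big).$$

The last average has $L^2$ norm at most $2\sigma/\sqrt n$. On $F$, the second scenario has at least $c_2k/4$ never-treated units with probability tending to one. Take $\varepsilon=c_2/1000$. For large $n$, Lemma A.2 applies with $p=1/20$ and $2\ell=c_1\sigma\|b\|n^{-1/4}/2$. This proves (ii). $\square$
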